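\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\DTr}{DTr}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Schmidmeier's criterion]
{Systems of Submodules:\\ A Short Proof of Schmidmeier's Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the submodule representations of a finite poset over two commutative
uniserial rings of equal length. By a theorem of M.~Schmidmeier, two
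Auslander-Reiten components, one for each ring, are isomorphic once they contain
matching slices. We prove this by a length count and an induction inside the
components themselves. The proof uses no coverings, never moves a slice, and
constructs no Auslander-Reiten sequence.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\cP$ be a finite poset and $\cP^*$ the poset with an additional largest
element $*$. Let $\Lambda$ be a commutative uniserial ring of length $n$ with
radical $(p)$. An object of the category $\sub_\Lambda\cP$ is a finitely
generated module $M_*$ with submodules $M_x$, $x\in\cP$, where $M_x\subset M_y$
for $x<y$. Morphisms are the linear maps which respect these submodules. The
{\it type} $t(M)$ records, for each $x\in\cP^*$, the lengths of the cyclic
summands of $M_x$. Types can be compared across base rings, for instance between
$\mathbb Z/p^n$ and $k[T]/T^n$.

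Our aim is a simple proof of the following criterion \cite[Theorem~1.1]{S}.

\begin{theorem}[Schmidmeier]\label{main}
Let $\Lambda$ and $\Delta$ be commutative uniserial rings of length $n$. Let
$\Gamma$ and $\Gamma'$ be connected components of the Auslander-Reiten quivers of
$\sub_\Lambda\cP$ and $\sub_\Delta\cP$, with slices $\cL$ and $\cL'$. Assume:
\begin{enumerate}
\item There is an isomorphism $\varphi:\cL\to\cL'$ of valued quivers.
\item We have $t(\varphi X)=t(X)$ for all $X\in\cL$.
\item No point of $\cL$ or $\cL'$ shares its type with a nonisomorphic
indecomposable object of its category.
\end{enumerate}
Then there is a type preserving isomorphism $\Gamma\to\Gamma'$ of valued
translation quivers.
\end{theorem}

Two remarks on the wording are needed. In (1), the statement in \cite{S} says
``valued graphs''; as in the proof given there, these carry their orientation.
Second, the condition which defines a slice in \cite{S} is stated for its
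noninjective points, so it is void if all points are injective. In this one case
we impose it at the injective points, where the proof in \cite{S} also uses it.
Without this proviso the statement would be false (Example~\ref{example}).

\smallskip
{\it The method.}
The original proof first constructs and classifies the Auslander-Reiten sequences
which fail to split at some $x\in\cP^*$. It then lifts the slices to the
universal coverings, moves them through these coverings by three kinds of
operations, and finally pushes the resulting isomorphism down.

We replace the classification by the length formula for $\Hom$ along an almost
split sequence, which has no exceptional cases. We replace the remaining steps by
a relation between $\Gamma$ and $\Gamma'$, generated from $\varphi$ by one local
rule and its dual. By induction, this relation is the graph of the desired
isomorphism.

\smallskip
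{\it Related results.}
Three ideas are taken from \cite{S}: to recognize projectives, injectives and the
ends of their sink and source maps by their types; to compute types mesh by mesh;
and to identify a $\tau$-orbit by a point which is determined by its type. Our
test objects also occur there, as projectives, injectives and end terms of the
exceptional sequences. No result of \cite{S} is assumed. The length formula
\eqref{length} goes back to Auslander, see \cite[VI.4]{ARS}, and
Lemma~\ref{cycle} is a version of the theorem of Bautista and Smal\o\ on sectional
cycles \cite{BS}. Relations with the property in Proposition~\ref{complete} are
known in computer science as bisimulations.

Base rings have since been compared by other means. Gao, K\"ulshammer, Kvamme and
Psaroudakis \cite{GKKP} treat monomorphic representations of quivers for
$n\le3$, and Schlegel \cite{Sch} treats the one point poset for $n\le6$. These
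results need no slices, but they do not cover arbitrary $\cP$ and $n$. We know of
no earlier proof of Theorem~\ref{main} other than the original one.

\smallskip
{\it The contents of each section.}
Sections~\ref{sec-proj} and~\ref{sec-types} show what types tell us about a
single sink or source map. The theorem is proved in Section~\ref{sec-iso}.
Section~\ref{sec-ex} contains the example mentioned above and is not needed for
the proof.

\smallskip
{\it Notation and standard facts.}
We view $\sub_\Lambda\cP$ as the category of those modules over the incidence
algebra $\Lambda\cP^*$ which are cogenerated by the constant representation
$\Lambda$. It is closed under submodules and extensions. Over an artin algebra,
an extension closed subcategory consisting of all modules cogenerated by one
module has Auslander-Reiten sequences \cite{AS1,AS2}. The words projective and
injective refer to the exact sequences in this subcategory. We do not distinguish
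between isomorphic objects.

For $X$ indecomposable, let $\theta X\to X$ be the sink map and $X\to\theta^-X$
the source map (the notation is Iyama's \cite{I}). Put $\tau X=0$ if $X$ is
projective and $\tau^-X=0$ if $X$ is injective, and extend $\tau,\tau^-$ to direct
sums. An arrow $Y\to X$ is valued by the multiplicity $a(Y,X)$ of $Y$ in
$\theta X$ and the multiplicity $b(Y,X)$ of $X$ in $\theta^-Y$.

Let $\ell$ denote length over the base ring, and put $[M,N]=\ell\Hom(M,N)$ and
$d(X)=\ell(\End X/\rad\End X)$. Recall that
\[ a(Y,X)\,d(Y)=b(Y,X)\,d(X), \]
both sides being the length of $\rad(Y,X)/\rad^2(Y,X)$. For nonprojective $Z$ we
have $\theta^-\tau Z=\theta Z$ and $d(\tau Z)=d(Z)$, hence the usual rule
$a(\tau Z,X)=b(X,Z)$ of a valued translation quiver. Write $\iota X$ for the
largest injective summand of $\theta X$, and $\pi X$ for the largest projective
summand of $\theta^-X$. The rule then reads
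\begin{equation}\label{mesh}
\theta X=\tau\theta^-X\oplus\iota X,\qquad
\theta^-X=\tau^-\theta X\oplus\pi X.
\end{equation}

\section{Projective and injective objects.}\label{sec-proj}

Call an object $C$ {\it cyclic} if $C_*$ is a nonzero cyclic module. Its
endomorphisms are scalars, so $C$ is indecomposable and $d(C)=1$. Since a
submodule of $C_*$ is determined by its length, $C$ is the only object of its
type. There is also exactly one object $C^\Delta$ of this type over $\Delta$. We
put $0^\Delta=0$.

\begin{lemma}\label{cyclic}
The indecomposable projective objects are cyclic, and a cyclic object $P$ is
projective if and only if $P^\Delta$ is. In this case $\theta P$ is cyclic or
zero, and $\theta(P^\Delta)=(\theta P)^\Delta$. The same holds for injective
objects, with $\theta^-$ in place of $\theta$.
\end{lemma}

\begin{proof}
The category contains the projective $\Lambda\cP^*$-modules and is closed under
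submodules. So these are its projective objects, and their sink maps are the
inclusions of the radicals. The indecomposable projective $P$ at $x\in\cP^*$ has
$P_y=\Lambda$ for $y\ge x$ and $P_y=0$ otherwise. Its radical arises by replacing
$P_x$ with $p\Lambda$. This settles the projective case.

Since $\Lambda$ is selfinjective, $D=\Hom_\Lambda(-,\Lambda)$ is an exact, length
preserving duality. It gives an exact duality
\[ \sub_\Lambda\cP\to\sub_\Lambda\cP^{\rm op},\qquad
M\mapsto\big(DM_*,(D(M_*/M_x))_x\big). \]
On cyclic objects this replaces the lengths $(l_*,(l_x))$ by $(l_*,(l_*-l_x))$,
so it commutes with $C\mapsto C^\Delta$. The injective case therefore follows
from the projective case for $\cP^{\rm op}$.
\end{proof}

\begin{corollary}\label{boundary}
Let $X\in\sub_\Lambda\cP$ and $X'\in\sub_\Delta\cP$ be indecomposable and of the
same type.
\begin{enumerate}
\item $X$ is projective, or injective, if and only if $X'$ is.
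\item We have $\iota X=\bigoplus I$ and $\iota X'=\bigoplus I^\Delta$, where both
sums run over the indecomposable injectives $I$ with $\theta^-I=X$. These satisfy
$\theta^-(I^\Delta)=X'$. The dual statement holds for $\pi X$ and $\pi X'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cyclic objects are determined by their types. So the lemma gives (1), and shows
that $\theta^-I=X$ if and only if $\theta^-(I^\Delta)=X'$. Since $\theta^-I$ is
cyclic or zero, an arrow $I\to X$ exists exactly when $\theta^-I=X$. Then
$b(I,X)=1$ and $d(I)=d(X)=1$, so $a(I,X)=1$. The same applies over $\Delta$, and
dually to projectives.
\end{proof}

\section{Types in Auslander-Reiten sequences.}\label{sec-types}

Let $T$ and $X$ be indecomposable. By the definition of a sink map,
\[ 0\to\Hom(T,\tau X)\to\Hom(T,\theta X)\to\rad(T,X)\to0 \]
is exact. Taking lengths, and applying the duality of Section~\ref{sec-proj}, we
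get
\begin{equation}\label{length}
\begin{aligned}
{}[T,\tau X]+[T,X]&=[T,\theta X]+\delta_{T,X}\,d(X),\\
{}[\tau^-X,T]+[X,T]&=[\theta^-X,T]+\delta_{T,X}\,d(X).
\end{aligned}
\end{equation}

\begin{proposition}\label{types}
Let $X\in\sub_\Lambda\cP$ and $X'\in\sub_\Delta\cP$ be indecomposable and of the
same type.
\begin{enumerate}
\item If $t(\theta X)=t(\theta X')$, then $t(\tau X)=t(\tau X')$.
\item If $t(\theta^-X)=t(\theta^-X')$, then $t(\tau^-X)=t(\tau^-X')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in\cP^*$ and $0\le j\le n$ define objects $T$ and $U$, each cyclic or
zero, by
\[
T_y=\begin{cases}\Lambda/p^j,&y\ge x,\\0,&y\not\ge x,\end{cases}\qquad
U_y=\begin{cases}p^{n-j}\Lambda,&y\le x,\\ \Lambda,&y\not\le x.\end{cases}
\]
A morphism $T\to M$ is an element of $M_x$ killed by $p^j$. A morphism $M\to U$
is a linear map $M_*\to\Lambda$ which vanishes on $p^jM_x$. Hence
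\[ [T,M]=\ell(M_x)-\ell(p^jM_x),\qquad [M,U]=\ell(M_*)-\ell(p^jM_x). \]
As $x$ and $j$ vary, either family of numbers carries the same information as the
family $\ell(p^jM_x)$, that is, as $t(M)$. (Take $j=n$ to obtain the first term.)
Thus objects $M$ over $\Lambda$ and $M'$ over $\Delta$ have the same type if and
only if $[T,M]=[T^\Delta,M']$ for all $T$, and also if and only if
$[M,U]=[M',U^\Delta]$ for all $U$.

Now $X=T$ holds exactly when $X'=T^\Delta$, and then $d(X)=d(X')=1$. So under the
assumption of (1), the first line of \eqref{length} gives
$[T,\tau X]=[T^\Delta,\tau X']$ for all $T$. For (2) use the objects $U$ and the
second line.
\end{proof}

\section{The isomorphism of components.}\label{sec-iso}

\begin{definition}
A full subquiver $\cL$ of $\Gamma$ {\it cuts at} a point $X\in\cL$ if, for each
arrow $X\to Z$ with $Z$ nonprojective,
\[ Z\in\cL\iff\tau Z\notin\cL. \]
A {\it slice} is a finite, nonempty, connected, full subquiver which cuts at each
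of its noninjective points. If it has no such point, we require it to cut at all
of its points.
\end{definition}

\begin{lemma}\label{cycle}
There is no oriented cycle of points at which $\cL$ cuts.
\end{lemma}

\begin{proof}
Let $X_0\to X_1\to\dots\to X_r=X_0$ be one, with indices modulo $r$. Then
$\tau X_{i+1}$ is zero or a predecessor of $X_i$ outside $\cL$. So
$X_{i-1}\oplus\tau X_{i+1}$ is a summand of $\theta X_i$, and \eqref{length} gives
\[ [X_0,X_{i-1}]+[X_0,\tau X_{i+1}]\le[X_0,X_i]+[X_0,\tau X_i], \]
with strict inequality for $i=0$. But both sides have the same sum over $i$.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{main}. By
Corollary~\ref{boundary}, $\varphi$ and $\varphi^{-1}$ preserve projectivity and
injectivity.

\smallskip
{\it Injective points of the slices.}
This paragraph is needed only if a slice fails to cut at some injective point. By
Lemma~\ref{cyclic} and \eqref{mesh}, an injective point $X$ has no successor other
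than $\theta^-X$ and no noninjective predecessor other than $\tau\theta^-X$. If
the slices have noninjective points, delete from each slice the injective points
which have no noninjective neighbor in it. The remaining subquivers, again called
$\cL$ and $\cL'$, correspond under $\varphi$ and still cut at their noninjective
points. (Their connectedness will not be used.) If one of them does not cut at a
point $X$, then it contains both $\theta^-X$ and $\tau\theta^-X$, since it
contains at least one of them. As $\varphi$ preserves arrows, each $X\in\cL$ now
satisfies one of the following.
\begin{itemize}
\item[(a)] $\cL$ cuts at $X$ and $\cL'$ cuts at $\varphi X$.
\item[(b)] $\theta^-X$ and $\tau\theta^-X$ are points of $\cL$, with images
$\theta^-\varphi X$ and $\tau\theta^-\varphi X$.
\end{itemize}

\smallskip
{\it The relation.}
We define a relation $\sim$ between the points of $\Gamma$ and those of $\Gamma'$
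in stages. For direct sums, $M\sim M'$ means that the indecomposable summands can
be arranged in related pairs; in particular $0\sim0$. At stage $0$ we put
$X\sim\varphi X$ for $X\in\cL$. At each later stage we add all pairs $(X,X')$
{\it of the same type} for which the earlier stages give
\begin{align}
\theta^-X\sim\theta^-X'\quad&\text{and}\quad\tau^-X\sim\tau^-X',
\qquad\text{or}\tag{L}\\
\theta X\sim\theta X'\quad&\text{and}\quad\tau X\sim\tau X'.\tag{R}
\end{align}
The union $\sim$ of all stages is closed under both rules, and related objects
have the same type. Below, ``dual'' refers to interchanging
$\theta,\tau,\iota,{\rm(L)}$ with $\theta^-,\tau^-,\pi,{\rm(R)}$.

\begin{lemma}\label{rules}
Let $X\sim X'$ be related points. Then the following statements and their duals
hold.
\begin{enumerate}
\item $\iota X\sim\iota X'$.
\item If $\theta X\sim\theta X'$, then $\tau X\sim\tau X'$.
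\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rule (L) applies to each pair $(I,I^\Delta)$ in Corollary~\ref{boundary}.

(2) If $X$ and $X'$ are projective, the claim is $0\sim0$. Otherwise neither is
projective, the points $\tau X$ and $\tau X'$ have the same type by
Proposition~\ref{types}, and rule (L) applies to them.
\end{proof}

\begin{proposition}\label{complete}
If $X\sim X'$ are related points, then $\theta X\sim\theta X'$ and
$\theta^-X\sim\theta^-X'$. Consequently $\tau X\sim\tau X'$ and
$\tau^-X\sim\tau^-X'$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{rules}. We prove the
first by induction on the stage.

{\it Stage $0$.} Call $X\in\cL$ bad if $\theta X\not\sim\theta\varphi X$. In case
(b), $X$ is not bad, by \eqref{mesh} and Lemma~\ref{rules}(1). In case (a),
formula \eqref{mesh} becomes
\[
\theta X=\iota X\ \oplus\bigoplus_{Y\in\cL\text{ noninjective}}Y^{a(Y,X)}
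\ \oplus\ \bigoplus_{Z\in\cL}(\tau Z)^{b(X,Z)}.
\]
The same formula, with the same exponents, holds for
$\varphi X,\varphi Y,\varphi Z$. We know that $\iota X\sim\iota\varphi X$ and
$Y\sim\varphi Y$. So a bad point $X$ has a successor $Z\in\cL$ with
$\tau Z\not\sim\tau\varphi Z$, and $Z$ is bad by Lemma~\ref{rules}(2). Since
$\cL$ is finite, a bad point would lead to an oriented cycle of bad points,
contrary to Lemma~\ref{cycle}.

Dually, a point $X\in\cL$ with $\theta^-X\not\sim\theta^-\varphi X$ belongs to
case (a) and has a predecessor in $\cL$ with the same property.
Lemma~\ref{cycle} excludes this as well.

{\it Later stages.} Suppose that $(X,X')$ is added by (L); the case (R) is dual.
Then $\theta^-X\sim\theta^-X'$ by means of earlier pairs. The induction hypothesis
for these pairs gives $\tau\theta^-X\sim\tau\theta^-X'$. Hence, by \eqref{mesh}
and Lemma~\ref{rules}(1),
\[
\theta X=\tau\theta^-X\oplus\iota X\ \sim\ \tau\theta^-X'\oplus\iota X'
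=\theta X'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{complete}, the points which occur in a related pair form sets
closed under taking neighbors. These sets are nonempty, so every point of
$\Gamma$ and every point of $\Gamma'$ occurs.

Let $X\sim X'$ and $X\sim X''$, so that $t(X')=t(X'')$. We show $X'=X''$ by
induction on the stage of $(X,X')$. At stage $0$ this is hypothesis (3). Suppose
that the pair is added by (L); again (R) is dual. If $X'$ is injective, then it is
cyclic and hence determined by its type. Otherwise $(\tau^-X,\tau^-X')$ is an
earlier pair, and $\tau^-X\sim\tau^-X''$ by Proposition~\ref{complete}. Thus
$\tau^-X'=\tau^-X''$, and so $X'=X''$.

The same argument applies with the two rings interchanged. Therefore $\sim$ is
the graph of a type preserving bijection $\Gamma\to\Gamma'$. By
Proposition~\ref{complete} it commutes with $\theta$, $\theta^-$ and $\tau$. That
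is, it preserves the arrows, both entries of the valuation, and the translation.
\end{proof}

\section{A component which depends on the base ring.}\label{sec-ex}

Without the last sentence in the definition of a slice, every injective point
would be a slice by itself. We show that Theorem~\ref{main} would then fail, even
for $n=1$. We first recall how to compute $\tau$ over a field $k$.

\begin{lemma}\label{tau}
Let $X\in\sub_k\cP$ be indecomposable, and write
$X_y=C_y\oplus\sum_{x<y}X_x$ for $y\in\cP$. Then $(\tau X)_*$ is the kernel $K$
of the summation map $\bigoplus_{y\in\cP}C_y\to X_*$, and
\[ (\tau X)_x=\{c\in K: c_y=0\text{ for all }y\ge x\}\qquad(x\in\cP). \]
\end{lemma}

\begin{proof}
Adjoin a smallest element $0$ to $\cP$, and put $M_0=X_*$ and $M_x=X_*/X_x$. Then
$X\mapsto M$ is an exact equivalence onto the torsion class of all representations
generated at $0$. In a torsion class, the relative translate of an indecomposable
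$M$ is the torsion submodule of $\DTr M$; see \cite{AS2,H} or \cite{LNP}.

With $P(y)$ the indecomposable projective at $y$, the minimal projective
presentation of $M$ is $\bigoplus_y P(y)\otimes C_y\to P(0)\otimes X_*$. Applying
the Nakayama functor, we find that $\DTr M$ has the space $K$ at $0$ and
$\bigoplus_{y\ge x}C_y$ at $x$, the maps being the projections. Passing to the
submodule generated at $0$ changes neither $K$ nor the kernels of the maps which
start there.
\end{proof}

\begin{example}\label{example}
Let $\cP$ consist of the four vertices $u$, the six edges $e$ and the three
perfect matchings $f$ of the complete graph on $\{1,2,3,4\}$, together with two
further points $z$ and $w$. The order is generated by
\[
f<e\ \text{ if }e\in f,\qquad e<u\ \text{ if }u\notin e,\qquad
f<z<u,\qquad e<w,\qquad z<w.
\]
Let $I$ have the space $k$ at $*$ and at the four vertices, and $0$ elsewhere.
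It is injective, since $\Hom(M,I)=D(M_*/M_w)$ is exact in $M$. We apply
Lemma~\ref{tau} three times.

The total space of $\tau I$ is $\{c\in k^4:\sum c_u=0\}$. At an edge $e$ we find
the line of vectors supported on $e$. At $f$ and $z$ we find $0$. The spaces at
$u$ and $w$ are spanned by the lines below them.

Hence the total space of $\tau^2I$ is the cycle space $H$ of the graph, of
dimension~$3$. At $f$ we find the line spanned by the $4$-cycle which avoids $f$.
At $e$ we find the plane of cycles which avoid $e$. At $z$, $u$ and $w$ we find
$H$. So for $\tau^2I$ the spaces $C_f$ and $C_e$ have dimension $1$, while
$C_u=C_w=0$ and $\dim C_z=3-r$, where $r$ is the rank of the three $4$-cycles.
Therefore
\[ \dim(\tau^3I)_*=3+6+(3-r)-3=9-r. \]
If $\alpha(1234)+\beta(1243)+\gamma(1324)=0$ is a relation between the oriented
$4$-cycles, then the edges $12$ and $34$ give $\alpha+\beta=\alpha-\beta=0$. Thus
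$r=3$ unless $k$ has characteristic $2$. In characteristic $2$ the three cycles
add up to zero, and $r=2$.

A type preserving isomorphism between the components of $I$ over $\mathbb F_2$
and over $\mathbb F_3$ would match the two cyclic objects $I$, and hence the two
objects $\tau^3I$. Their total spaces have dimensions $7$ and $6$, so no such
isomorphism exists.
\end{example}

\end{document}
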